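\documentclass[12pt,a4paper,twoside,reqno]{amsart}

\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ff}{\mathbb F}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\we}{\wedge}
\newcommand{\ep}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Hom}{Hom}

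\begin{document}
\title[Determinant line bundles by finite dimensional reduction]{Holomorphic sections of determinant line bundles by finite dimensional reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaad and Nest proved that the torsion isomorphism of a mapping cone triangle of Fredholm complexes depends holomorphically on the triangle. We give a short proof. Dividing a Fredholm complex by an exact subcomplex of finite codimension trivializes the determinant line bundle locally, and in these trivializations the torsion isomorphism is constant. The same reduction expresses the perturbation isomorphisms as quotients of two Fredholm determinants and shows that they commute with torsion. The proof also covers $\zz/2\zz$-graded complexes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The determinant lines of Fredholm operators form a holomorphic line bundle, introduced by Quillen, \cite{Qui85}. In their work on determinant invariants in algebraic $K$-theory, Carey and Pincus found a canonical isomorphism between the lines of two operators with trace class difference, \cite{CaPi99}. For several commuting operators one needs Fredholm complexes in place of Fredholm operators. That theory is due to Kaad and Nest, \cite{KaNe19}, and the purpose of this paper is to give a simple proof of their main theorem.\footnote{Sections and formulas of \cite{KaNe19} are quoted from the arXiv version, which has not been compared with the journal version.}

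\medskip

Let us describe the objects involved. A Fredholm complex $D=(X,d)$ has a determinant line $|D|=\Lambda^{\rm top}H_+(D)\ot(\Lambda^{\rm top}H_-(D))^*$. A finite rank perturbation $D'=(X,d')$ of $D$ gives a \emph{perturbation isomorphism}, and a chain map $A:D\to E$ with mapping cone $C^A$ gives a \emph{torsion isomorphism}:
\[
P(D',D):|D|\to|D'|,\qquad T(A):|E|\to|D|\ot|C^A|.
\]
For complexes of Hilbert spaces, Kaad and Nest use the perturbation isomorphisms to assemble the lines $|D|$ into a holomorphic line bundle. They then establish three results, of which the last is their main theorem.

\begin{thm*}[{\bf Invariance under perturbations}]
Let $A:D\to E$ and $A':D'\to E'$ be chain maps of $\zz/2\zz$-graded Fredholm complexes over a field. If $D'$, $E'$, $A'$ are finite rank perturbations of $D$, $E$, $A$, then
\[
\big(P(D',D)\ot P(C^{A'},C^A)\big)\circ T(A)=T(A')\circ P(E',E).
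\]
\end{thm*}

\begin{thm*}[{\bf Analyticity of perturbation isomorphisms}]
On the space of pairs of Fredholm complexes of Hilbert spaces with $d-d'$ of finite rank, normed by $\|d\|+\|d'\|+\|d-d'\|_1$, the map $(D,D')\mapsto P(D',D)$ is a holomorphic section of the line bundle with fibers $\Hom(|D|,|D'|)$.
\end{thm*}

\begin{thm*}[{\bf Analyticity of torsion isomorphisms}]
On the space of bounded chain maps between Fredholm complexes of Hilbert spaces, with the operator norm, the map $(D,E,A)\mapsto T(A)$ is a holomorphic section of the line bundle with fibers $\Hom(|E|,|D|\ot|C^A|)$.
\end{thm*}

We prove the main theorem with the signs and the holomorphic structure of \cite{KaNe19}. For the other two theorems, the wedge factors in one defining formula of \cite[\S 3.1]{KaNe19} must be reordered. This matters only in positive odd index, where those two theorems fail with the printed order, see Remark \ref{r:sign}.

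\medskip

The idea is to write $X=V\op L\op dL$, with $V$ finite dimensional and $d$ injective on $L$. Dividing by $L\op dL$ identifies $|D|$ with the determinant of $V$. The same $V$ and $L$ work for all nearby differentials, so this is a local trivialization. Such decompositions of $D$ and $E$ give one of $C^A$, whatever $A$ may be, and in the resulting trivializations $T(A)$ is \emph{constant}. This comes down to one identity in finite dimensions, Proposition \ref{p:finite}. That identity also shows that the transition functions are holomorphic and that torsion commutes with perturbations.

In \cite{KaNe19} the main theorem is deduced from the invariance theorem, which is reduced first to index zero and then to exact complexes. The analytic part builds holomorphic families of idempotents by induction on the degree. None of these steps is needed here, nor are the theorems of Carey and Pincus. In particular the analytic statements hold for $\zz/2\zz$-graded complexes, whereas \cite{KaNe19} requires a bounded $\zz$-grading; compare the remark closing \cite[\S 2.3]{KaNe14}.

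\medskip

The ingredients are classical. Finite dimensional models for families of complexes go back to Segal, \cite{Seg70}, and to Knudsen and Mumford, \cite{KnMu76}. Division by $L\op dL$ is often called Gaussian elimination, see \cite{Bar07}. Proposition \ref{p:finite} is a signed form of Milnor's multiplicativity theorem, \cite{Mil66}, proved by his method of adapted bases. Signed versions of the isomorphism $\phi$ below appear in \cite{FaTu00,Hua10}, and our notation for signs is a form of the calculus of graded lines, \cite{KnMu76,Del87}. For determinant line bundles of Fredholm operators see Zinger, \cite{Zin16}, and for complexes see also Freed, \cite{Fre87}, and Parker, \cite[Appendix A]{Par26}. An invariance theorem for compositions of Fredholm operators is proved in \cite[Theorem 4.9]{KNW21}. The contribution of this paper is to derive all three theorems from one finite dimensional identity, and to show that the objects obtained in this way are those of \cite{KaNe19}.

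\medskip

\noindent The sections are arranged as follows.
\medskip

\noindent Section \ref{s:torsion} recalls the torsion isomorphism and proves the finite dimensional identity. Section \ref{s:reduction} transfers it to Fredholm complexes.
\medskip

\noindent Section \ref{s:pert} treats the perturbation isomorphisms and proves the invariance theorem.
\medskip

\noindent Section \ref{s:triv} constructs the determinant line bundle. Section \ref{s:anapert} proves that the perturbation isomorphisms are holomorphic and identifies the bundle with that of Kaad and Nest.
\medskip

\noindent Section \ref{s:anator} contains the main theorem.

\section{Torsion isomorphisms}\label{s:torsion}
\emph{Until the end of Section \ref{s:pert} we work over a field $\ff$. Vector spaces and their subspaces are $\zz/2\zz$-graded.}

A \emph{complex} $D=(X,d)$ is a space $X=X_+\op X_-$ with an odd map $d$ of square zero. It is \emph{Fredholm} when its homology $H(D)$ is finite dimensional, and then $\Ind(D):=\dim H_+(D)-\dim H_-(D)$. A bounded $\zz$-graded complex is viewed as a complex by adding up the even and the odd degrees. For finite dimensional $V$ and Fredholm $D$ put
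\[
|V|:=\Lambda^{\rm top}V_+\ot(\Lambda^{\rm top}V_-)^*,\qquad |D|:=|H(D)|.
\]
A non-zero vector $t$ in a line has a dual vector $t^*$, with $t^*(t)=1$. The notation $SV$ stands for $V$ with the grading reversed, and $S:V\to SV$ for the odd identity map.

\subsection{Words}
A \emph{word} $w$ is a finite sequence of homogeneous vectors, its \emph{letters}. We write $\ep(w)$ for its length, $\ov w$ for the reversed word, and $w_\pm$ for the subwords of even and of odd letters. Linear maps act letter by letter. Inside a wedge product, a word stands for the wedge product of its letters.

A word which is a basis of $V$ defines a non-zero vector in $|V|$ by two rules. First, for even letters $x_j$ and odd letters $y_j$,
\[
y_q\cdots y_1\,x_1\cdots x_p:=(x_1\we\dots\we x_p)\ot(y_1\we\dots\we y_q)^*.
\]
Second, exchanging \emph{any} two letters changes the sign. The rules are consistent, since the right hand side is alternating in the $x_j$ and in the $y_j$. An even automorphism $g$ of $V$ multiplies the vector by
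\[
\Ber(g):=\det(g_+)/\det(g_-).
\]
In particular, nothing changes when we add to a letter a combination of other letters of the same parity. Concatenation of words defines isomorphisms $|V|\ot|W|\to|V\op W|$.

Suppose that $u$ and $v$ have the same length and that $u_j$ and $v_j$ have opposite parities for each $j$. We let $\pr uv=\pr vu$ be the word made of the two-letter blocks $\{u_j,v_j\}$, each written with its \emph{odd letter first}. Such blocks can be moved through a word without any sign. If $y$ is odd and $x$ is even, then $\pr yx=\ov y\,x$.

If $f:L\to L'$ is an odd isomorphism and $u$ is a basis of $L$, then $\pr u{fu}\in|L\op L'|$ does not depend on $u$. Indeed, an even change of basis contributes $\Ber(g)$ from $L$ and $\Ber(g)^{-1}$ from $L'$. In particular there is a canonical vector
\[
\theta_V:=\pr u{Su}\in|SV\op V|.
\]

\subsection{Torsion of mapping cone triangles}
Let $A:D\to E$ be a chain map of Fredholm complexes $D=(X,d)$ and $E=(Y,d)$. Its mapping cone $C^A$ is the space $Y\op SX$ with the differential
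\[
d(y+Sx):=dy+Ax-Sdx.
\]
The inclusion $i$ of $Y$ and the odd map $p(y+Sx):=x$ give the six term exact sequence
\[
H(D)\xrightarrow{\ A\ }H(E)\xrightarrow{\ i\ }H(C^A)\xrightarrow{\ p\ }H(D)\xrightarrow{\ A\ }H(E).
\]
This is the homology sequence of $0\to E\to C^A\to SD\to0$, with connecting map $A$. Let the words $a$, $b$, $c$ be bases of complements of the kernels of $A$, $i$, $p$ in this sequence.

\begin{dfn}[{\cite[\S 2]{KaNe19}}]\label{d:torsion}
The \emph{torsion isomorphism} $T(A):|E|\to|D|\ot|C^A|$ sends $(Aa_+\we b_+)\ot(Aa_-\we b_-)^*$ to
\[
(-1)^\mu\,(pc_-\we a_+)\ot(pc_+\we a_-)^*\ot(ib_+\we c_+)\ot(ib_-\we c_-)^*,
\]
where $\mu:=(\ep(b_+)+1)\ep(a)+\ep(a_-)\ep(c)+\ep(c_-)\ep(b)+\ep(c_+)$.
\end{dfn}

\emph{In the target of a torsion isomorphism we identify $u\ot v$ with the concatenation $vu$}, so that the factor belonging to the cone comes first. The sign then takes a simple form.

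\begin{lemma}\label{l:word}
$T(A)(Aa\;b)=(-1)^{\ep(a)}\,a\;ib\;\pr{pc}{c}$.
\end{lemma}
\begin{proof}
We suppress $i$. In Definition \ref{d:torsion} the argument is the word $\ov{b_-}\;\ov{Aa_-}\;Aa_+\,b_+$, and the value is $(-1)^\mu$ times
\[
\ov{c_-}\;\ov{b_-}\;b_+\,c_+\;\ov{a_-}\;\ov{pc_+}\;pc_-\,a_+ .
\]
Move $c_+$ just to the right of $\ov{pc_+}$ and set aside $\ov{pc_+}\,c_+=\pr{pc_+}{c_+}$. Move $\ov{c_-}$ just to the left of $pc_-$ and set aside $\ov{c_-}\,pc_-=\pr{pc_-}{c_-}$. Then move $b_+$ to the end. The three moves contribute the sign exponent
\[
\ep(c_+)\big(\ep(a_-)+\ep(c_+)\big)+\ep(c_-)\big(\ep(b)+\ep(a_-)\big)+\ep(b_+)\ep(a)\equiv\mu+\ep(a)\pmod 2,
\]
and they leave $\ov{b_-}\;\ov{a_-}\;a_+\,b_+\pr{pc}c$. It remains to reorder the letters in the same way in the argument and in the value.
\end{proof}

The formula shows that $T(A)$ is independent of $a$, $b$, $c$, and that it is natural for isomorphisms of six term exact sequences.

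\subsection{Finite dimensional complexes}
Let $D=(X,d)$ be finite dimensional. A basis of $X$ is \emph{adapted} when it has the form $h\pr l{dl}$ with $dh=0$. This means exactly that $h$ consists of cycles representing a basis $[h]$ of $H(D)$ and that $l$ represents a basis of $X/\Ker d$. Define
\[
\phi_D:|D|\to|X|,\qquad \phi_D[h]:=h\pr l{dl}.
\]
The right hand side is unchanged when boundaries are added to $h$, cycles are added to $l$, or $l$ is replaced by another basis of its span. So $\phi_D$ is well defined.

For finite dimensional $X$ and $Y$ define
\[
\Theta_{X,Y}:|Y|\to|X|\ot|Y\op SX|=|Y\op SX\op X|,\qquad s\mapsto s\,\theta_X .
\]
This isomorphism depends only on the two graded vector spaces.

\begin{prop}\label{p:finite}
For every chain map $A:D\to E$ of finite dimensional complexes,
\[
(\phi_D\ot\phi_{C^A})\circ T(A)=\Theta_{X,Y}\circ\phi_E .
\]
\end{prop}
\begin{proof}
Represent $a$, $b$, $c$ by cycles and put $e:=pc$. Choose $l$ and $m$ so that $a\,e\pr l{dl}$ and $Aa\;b\pr m{dm}$ are adapted bases of $X$ and $Y$. Then
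\[
\phi_E[Aa\;b]\;\theta_X=Aa\;b\,\pr m{dm}\,\pr a{Sa}\pr e{Se}\pr l{Sl}\pr{dl}{Sdl}.
\]
Exchange $Aa$ with $a$, which costs $(-1)^{\ep(a)}$. Exchange $Sl$ with $dl$, and absorb the cost by replacing $Sdl$ by $-Sdl$. Both exchanges involve letters of equal parity, and we get
\[
(-1)^{\ep(a)}\,a\,b\,\pr e{Se}\;\pr l{dl}\;\pr m{dm}\pr{Sa}{Aa}\pr{Sl}{-Sdl}.
\]
A basis of $Y$ occurs among the letters, so we may add vectors of $Y$ to the letters in $SX$. This turns $Se$ into $c$ and $-Sdl$ into $Al-Sdl=dSl$. Moreover $Aa=dSa$. Hence
\[
\phi_E[Aa\;b]\;\theta_X=(-1)^{\ep(a)}\,a\,b\,\pr ec\;\cdot\;\pr l{dl}\;\cdot\;\pr m{dm}\pr{Sa}{dSa}\pr{Sl}{dSl}.
\]
The letters in $X$ form an adapted basis for $D$, and the letters in $Y\op SX$ form one for $C^A$. By Lemma \ref{l:word}, the right hand side is therefore $(\phi_D\ot\phi_{C^A})T(A)[Aa\;b]$.
\end{proof}

\section{Reduction to finite dimensions}\label{s:reduction}
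\emph{In this section $D=(X,d)$ and $E=(Y,d)$ are Fredholm complexes.}

\begin{dfn}
A \emph{splitting} of $D$ is a pair $(V,L)$ of subspaces of $X$, with $V$ finite dimensional, such that the even map
\[
G_d:V\op L\op SL\to X,\qquad v+l+Sl'\mapsto v+l+dl'
\]
is bijective.
\end{dfn}

Given a splitting, $L\op dL$ is an exact subcomplex. The projection $\pi:X\to V$ along it is thus a quasi-isomorphism from $D$ to the finite dimensional complex $D_V:=(V,\partial)$, where $\partial:=\pi d|_V$. Writing $|\pi|$ for the induced map of determinant lines, we obtain an isomorphism
\[
\psi_D=\psi_D^{V,L}:=\phi_{D_V}\circ|\pi|:|D|\to|V|.
\]

\begin{lemma}\label{l:split}
\leavevmode
\begin{enumerate}
\item Let $K\subseteq X$ be a finite dimensional subcomplex with $X/K$ exact, and let $L$ be a complement of $d^{-1}(K)$. Then $(K,L)$ is a splitting. Such a $K$ always exists.
\item If $X$ is finite dimensional, $(V,L)$ is a splitting and $l$ is a basis of $L$, then $\phi_D(s)=\psi_D(s)\pr l{dl}$ for all $s\in|D|$.
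\end{enumerate}
\end{lemma}
\begin{proof}
(1) The space $L$ maps isomorphically onto a complement of the cycles of $X/K$. By exactness, $d$ maps this complement isomorphically onto the cycles. For $K$ one can take the span of cycles representing a basis of $H(D)$.

(2) Let $h$ represent a basis of $H(D)$ and let $\pi h\,\pr m{\partial m}$ be an adapted basis of $V$. Since $1-\pi$ takes values in the span of $l$ and $dl$,
\[
\psi_D[h]\,\pr l{dl}=\pi h\,\pr m{\pi dm}\pr l{dl}=h\pr m{dm}\pr l{dl}.
\]
The last word is an adapted basis of $X$.
\end{proof}

The next proposition is the algebraic content of the main theorem.

\begin{prop}\label{p:key}
Let $(V,L)$ and $(W,M)$ be splittings of $D$ and $E$. For every chain map $A:D\to E$, the pair $(W\op SV,M\op SL)$ is a splitting of $C^A$, and
\[
(\psi_D\ot\psi_{C^A})\circ T(A)=\Theta_{V,W}\circ\psi_E .
\]
\end{prop}
\begin{proof}
The map $G_d$ of the cone is block triangular. Its diagonal blocks are the map $G_d$ of $E$ and the shift of the map $G_{-d}$ of $D$, so it is bijective.

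The subcomplex which we divide out of $C^A$ contains $M\op dM$, and $p$ maps it into $L\op dL$. The three projections therefore form a commutative diagram of complexes
\[
\begin{CD}
0@>>> E @>>> C^A @>>> SD @>>> 0\\
@. @V{\pi}VV @V{\pi}VV @V{\pi}VV @.\\
0@>>> E_W @>>> (C^A)_{W\op SV} @>>> SD_V @>>> 0
\end{CD}
\]
whose lower row consists of the obvious inclusion and projection. Thus $(C^A)_{W\op SV}$ is the mapping cone of a chain map $B:D_V\to E_W$, namely the off-diagonal entry of its differential. The vertical maps are quasi-isomorphisms, so they identify the six term sequences of $A$ and $B$. Now apply Proposition \ref{p:finite} to $B$.
\end{proof}

\section{Perturbation isomorphisms}\label{s:pert}
\emph{In this section $D=(X,d)$ and $D'=(X,d')$ are Fredholm complexes and $d-d'$ has finite rank.}

We first describe $P(D',D)$ by finite dimensional reduction and then check the description against the definition in \cite{KaNe19}. If $g-1$ has finite rank, the determinant of $g$ is computed on any finite dimensional subspace containing $\Img(g-1)$.

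\subsection{Perturbations of Fredholm complexes}
A \emph{core} for $(D,D')$ is a finite dimensional subcomplex $K$ of $D$ which contains $\Img(d-d')$ and has exact quotient $X/K$. It is then also a subcomplex of $D'$, with the same quotient. The inclusions of $D_K:=(K,d|_K)$ and $D'_K:=(K,d'|_K)$ are quasi-isomorphisms, and we use them to identify $|D_K|=|D|$ and $|D'_K|=|D'|$.

Every finite dimensional subspace of $X$ lies in a core. Indeed, if $(V,L)$ is a splitting of $D$, then
\begin{equation}\label{eq:core}
K=V\op L_0\op dL_0
\end{equation}
is a core whenever the finite dimensional subspace $L_0\subseteq L$ is so large that $K$ contains $dV+\Img(d-d')$.

\begin{dfn}\label{d:pert}
The \emph{perturbation isomorphism} is
\[
P(D',D):=\phi_{D'_K}^{-1}\circ\phi_{D_K}:|D|\to|D'|,\qquad K\text{ a core}.
\]
\end{dfn}

To see that $K$ is irrelevant, it suffices to compare two cores $K\subseteq K_1$. The two differentials induce the same exact complex $K_1/K$. By Lemma \ref{l:split}, there is a common splitting $(K,L)$ of $D_{K_1}$ and $D'_{K_1}$, and passing from $K$ to $K_1$ multiplies the two maps $\phi$ by $\pr l{dl}$ and $\pr l{d'l}$. These factors have the same effect because $dl\equiv d'l$ modulo $K$.

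\begin{lemma}\label{l:ber}
If $(V,L)$ is a splitting of both $D$ and $D'$, then
\[
\psi_{D'}\circ P(D',D)=\Ber(G_dG_{d'}^{-1})\,\psi_D .
\]
\end{lemma}
\begin{proof}
The map $g:=G_dG_{d'}^{-1}$ fixes $V\op L$ and sends $d'l$ to $dl$. Take a core $K$ as in \eqref{eq:core}. It contains $\Img(g-1)$. It also contains $V\op L_0\op d'L_0$, and equals this space by a dimension count. So $(V,L_0)$ splits both $D_K$ and $D'_K$, with projections obtained by restricting those of $(V,L)$. For $s\in|D|$, $s':=P(D',D)s$ and a basis $l$ of $L_0$, Lemma \ref{l:split}(2) gives
\[
\psi_{D'}(s')\pr l{d'l}=\phi_{D'_K}(s')=\phi_{D_K}(s)=\psi_D(s)\pr l{dl}=\Ber(g)\,\psi_D(s)\pr l{d'l}.\qedhere
\]
\end{proof}

\subsection{The formulas of Carey and Pincus}
We recall the definition given in \cite[\S 3]{KaNe19}, which is based on \cite{CaPi99}. A \emph{pseudo-inverse} of $D$ is an odd map $d^\dagger$ with
\[
(d^\dagger)^2=0,\qquad dd^\dagger d=d,\qquad d^\dagger dd^\dagger=d^\dagger .
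\]
Put $\sigma:=d+d^\dagger$. Then $\Pi:=1-\sigma^2$ is the projection onto $\Ker\sigma$ along $\Img\sigma=\Img d\op\Img d^\dagger$, and $H(D)$ is identified with both $\Ker\sigma$ and $\Coker\sigma$. Let $\tau$ and $\Pi'$ be the corresponding maps for a pseudo-inverse $d'^\dagger$ of $D'$ such that $d^\dagger-d'^\dagger$ has finite rank.\footnote{Such pairs exist. Take a common splitting $(K,L)$ with $K$ a core, and extend pseudo-inverses of $D_K$ and $D'_K$ by $l\mapsto0$ and by $dl\mapsto l$ and $d'l\mapsto l$, respectively. The difference takes values in $K$.}

One now chooses linear maps $\alpha:\Ker\sigma_+\to X_-$, $\beta:\Ker\tau_-\to X_+$ and $\gamma$, subject to the conditions below, and puts
\[
R:=\sigma_++\alpha\Pi_+:X_+\to X_-,\qquad R':=\tau_-+\beta\Pi'_-:X_-\to X_+ .
\]

\emph{If $\Ind(D)\leq0$}, then $\gamma:\Ker\tau_-\to X_-$. One requires bases $s$ of $\Ker\sigma_+$ and $t_0t_1$ of $\Ker\tau_-$ such that $\beta t_1=0=\gamma t_0$, and such that $\alpha s\;\gamma t_1$ and $\beta t_0$ represent bases of $\Coker\sigma_+$ and $\Coker\tau_-$. With $\Sigma:=RR'+\gamma\Pi'_-$, the formula is
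\begin{equation}\label{eq:neg}
s\ot(\alpha s\we\gamma t_1)^*\longmapsto\det(\Sigma)^{-1}\,\beta t_0\ot(t_0\we t_1)^* .
\end{equation}

\emph{If $\Ind(D)\geq0$}, then $\gamma:\Ker\sigma_+\to X_+$. One requires bases $s_1s_0$ of $\Ker\sigma_+$ and $t$ of $\Ker\tau_-$ such that $\alpha s_0=0=\gamma s_1$, and such that $\alpha s_1$ and $\beta t\;\gamma s_0$ represent bases of the same cokernels. With $\Sigma:=R'R+\gamma\Pi_+$, the formula, in the order explained in Remark \ref{r:sign}, is
\begin{equation}\label{eq:pos}
(s_1\we s_0)\ot(\alpha s_1)^*\longmapsto\det(\Sigma)^{-1}\,(\beta t\we\gamma s_0)\ot t^* .
\end{equation}

\begin{prop}\label{p:cp}
For all choices as above, \eqref{eq:neg} and \eqref{eq:pos} define the map $P(D',D)$.
\end{prop}
\begin{proof}
The algebra generated by $d$ and $d^\dagger$ is spanned by $1,d,d^\dagger,dd^\dagger,d^\dagger d$. Hence some finite dimensional subspace $K$ is invariant under $d$ and $d^\dagger$ and contains the images of $d-d'$, $d^\dagger-d'^\dagger$, $\Pi$, $\Pi'$, $\alpha$, $\beta$, $\gamma$. On $X/K$ we have $\tau=\sigma$ and $dd^\dagger+d^\dagger d=\sigma^2=1$. So $K$ is a core and contains $\Img(\Sigma-1)$. All the data restrict to $K$, and we may assume that $X=K$.

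If $l$ is a basis of $\Img d^\dagger$, then $\sigma$ interchanges $l$ and $dl$. Thus $\pr l{dl}=\ov{\sigma x}\,x$ for any basis $x$ of $\Img\sigma_-$. In the same way, the corresponding word for $D'$ is $\ov y\;\tau y$ for any basis $y$ of $\Img\tau_+$. Consequently
\[
\phi_D(u\ot w^*)=(x\we u)\ot(\sigma x\we w)^*,\qquad
\phi_{D'}(u\ot w^*)=(\tau y\we u)\ot(y\we w)^* .
\]
In the first formula $w$ matters only modulo $\Img\sigma_+$, and in the second $u$ matters only modulo $\Img\tau_-$.

For \eqref{eq:neg}, put $\xi:=\tau y\we\beta t_0=R'(y\we t_0)$. Then $\Sigma(y\we t_0\we t_1)=R\xi\we\gamma t_1$. Since $\xi$ and $x\we s$ both span $\Lambda^{\rm top}X_+$,
\begin{align*}
\phi_D\big(s\ot(\alpha s\we\gamma t_1)^*\big)
&=(x\we s)\ot\big(R(x\we s)\we\gamma t_1\big)^*=\xi\ot(R\xi\we\gamma t_1)^*\\
&=\det(\Sigma)^{-1}\,\phi_{D'}\big(\beta t_0\ot(t_0\we t_1)^*\big).
\end{align*}
For \eqref{eq:pos}, put $\eta:=\sigma x\we\alpha s_1=R(x\we s_1)$. Then $\Sigma(x\we s_1\we s_0)=R'\eta\we\gamma s_0$. Since $\eta$ and $y\we t$ both span $\Lambda^{\rm top}X_-$,
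\begin{align*}
\phi_{D'}\big((\beta t\we\gamma s_0)\ot t^*\big)
&=\big(R'(y\we t)\we\gamma s_0\big)\ot(y\we t)^*=(R'\eta\we\gamma s_0)\ot\eta^*\\
&=\det(\Sigma)\,\phi_D\big((s_1\we s_0)\ot(\alpha s_1)^*\big).\qedhere
\end{align*}
\end{proof}

\subsection{Perturbations of mapping cone triangles}
\begin{thm}\label{t:inv}
Let $A:D\to E$ and $A':D'\to E'$ be chain maps of Fredholm complexes, where $D'$, $E'$, $A'$ are finite rank perturbations of $D$, $E$, $A$. Then there is a commutative diagram
\[
\begin{CD}
|E| @>{T(A)}>> |D|\ot|C^A|\\
@V{P(E',E)}VV @VV{P(D',D)\ot P(C^{A'},C^A)}V\\
|E'| @>>{T(A')}> |D'|\ot|C^{A'}|
\end{CD}
\]
\end{thm}
\begin{proof}
Choose a core $K$ for $(D,D')$, and then a core $J$ for $(E,E')$ containing $AK+\Img(A-A')$. Both chain maps send $K$ into $J$. The subspace $J\op SK$ is a core for $(C^A,C^{A'})$, since the quotient is the cone of a map between exact complexes. Restricting to these cores does not change the six term sequences. Use the maps $\phi$ to identify the six determinant lines with $|J|$, $|K|$ and $|J\op SK|$. The vertical arrows become identity maps by definition, and both horizontal arrows become $\Theta_{K,J}$ by Proposition \ref{p:finite}.
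\end{proof}

\begin{remark}\label{r:sign}
Formula \eqref{eq:neg} is as printed in \cite[\S 3.1]{KaNe19}. Formula \eqref{eq:pos} is printed there with $s_0\we s_1$ and $\gamma s_0\we\beta t$. This multiplies the map by
\[
(-1)^{\Ind(D)(\dim H_-(D)+\dim H_-(D'))},
\]
so the two versions agree unless the index is positive and odd. In that case the order in \eqref{eq:pos} is needed. For $z\in\cc$, let $D_z$ be the complex with $X_+=\cc^2$, $X_-=\cc$, $d_+(x_1,x_2)=zx_2$ and $d_-=0$. The printed map $|D_z|\to|D_1|$ equals $P(D_1,D_z)$ for $z\neq0$ and $-P(D_1,D_0)$ for $z=0$. By Theorem \ref{t:anapert} below, it is discontinuous. It also violates Theorem \ref{t:inv} for the maps $D_0\to0$ and $D_1\to0$, whose cones have index $-1$. The main theorem is unaffected, because the holomorphic structure in \cite{KaNe19} uses only perturbation isomorphisms of index zero.
\end{remark}

\section{Local trivializations of determinant line bundles}\label{s:triv}
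\emph{From now on $\ff=\cc$, the spaces $X$ and $Y$ are graded Hilbert spaces, differentials and chain maps are bounded, and the subspace $L$ in a splitting is closed.}

Call a function on a subset of a Banach space \emph{analytic} if it is locally the restriction of a holomorphic function on an open subset of that Banach space. An analytic function is continuous, and its pull back along a holomorphic map from an open subset of $\cc^k$ is holomorphic. It is therefore holomorphic in the sense of \cite[\S 1]{KaNe19}.

Let $\mathcal C(X)$ be the set of Fredholm complexes on $X$, viewed inside the Banach space of odd bounded operators. Let $\mathcal U_{V,L}\subseteq\mathcal C(X)$ consist of the complexes split by $(V,L)$. These sets cover $\mathcal C(X)$, since in Lemma \ref{l:split}(1) we can take $L=d^{-1}(K)^\perp$.

The operator $G_d$ is defined for every odd bounded $d$ and is a continuous affine function of $d$. When it is bijective, its inverse is bounded by the open mapping theorem. The set where this happens is thus open, and on it
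\[
\pi=\mathrm{pr}_V\,G_d^{-1}\qquad\text{and}\qquad\partial=\pi d|_V
\]
are holomorphic in $d$. In particular $\mathcal U_{V,L}$ is open in $\mathcal C(X)$. Over this set the maps $\psi_D^{V,L}:|D|\to|V|$ trivialize the family of determinant lines.

\begin{prop}\label{p:atlas}
The transition function $D\mapsto\psi_D^{W,M}\circ(\psi_D^{V,L})^{-1}$ is analytic on $\mathcal U_{V,L}\cap\mathcal U_{W,M}$.
\end{prop}
\begin{proof}
Apply Proposition \ref{p:key} to the identity map of $D$, with the splitting $(V,L)$ on the source and $(W,M)$ on the target. The cone $C^1$ is exact and $\dim H(D)\equiv\dim V\pmod2$, so Lemma \ref{l:word} gives $T(1)s=(-1)^{\dim V}s\ot1$. Hence
\[
\Theta_{V,W}\big(\psi_D^{W,M}(s)\big)=(-1)^{\dim V}\,\psi_D^{V,L}(s)\ot\psi_{C^1}(1).
\]
It remains to see that $\psi_{C^1}(1)\in|W\op SV|$ is analytic in $d$. Let $\partial$ be the reduced differential of the cone. Then $\psi_{C^1}(1)=\pr m{\partial m}$ for any word $m$ which makes the right hand side a basis. A word which does so at one point does so nearby. The vector $\pr m{\partial m}$ is then given by a quotient of two non-vanishing finite determinants whose entries are holomorphic in $d$.
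\end{proof}

We define the \emph{determinant line bundle} over $\mathcal C(X)$ by this atlas. Its pull back along a holomorphic family $z\mapsto D^z$, parametrized by an open subset of $\cc^k$, is a holomorphic line bundle.

\section{Analyticity of the perturbation isomorphisms}\label{s:anapert}
\emph{In this section $\mathcal M\subseteq\mathcal C(X)\times\mathcal C(X)$ is the set of pairs with $d-d'$ of finite rank. It is viewed inside the Banach space of pairs of odd operators with trace class difference, normed by $\|d\|+\|d'\|+\|d-d'\|_1$.}

We use the following standard facts, see \cite[Chapters 3 and 5]{Sim05}. The Fredholm determinant $Q\mapsto\det(1+Q)$ is holomorphic on the trace class. It is non-zero when $1+Q$ is invertible, and it agrees with the algebraic determinant when $Q$ has finite rank.

\begin{thm}\label{t:anapert}
The map $(D,D')\mapsto P(D',D)$ is an analytic section of the line bundle over $\mathcal M$ with fibers $\Hom(|D|,|D'|)$.
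\end{thm}
\begin{proof}
At a given point of $\mathcal M$ choose a core $K$ and put $L:=d^{-1}(K)^\perp=d'^{-1}(K)^\perp$. The pair $(K,L)$ splits both complexes at this point, and hence at all nearby points. By Lemma \ref{l:ber}, in the corresponding trivializations $P(D',D)$ is multiplication by
\[
\Ber\big(1+(G_d-G_{d'})G_{d'}^{-1}\big).
\]
Here $G_d-G_{d'}$ vanishes on $K\op L$ and sends $Sl$ to $(d-d')l$. So $(G_d-G_{d'})G_{d'}^{-1}$ is a holomorphic function of $(d,d')$ with values in the trace class.
\end{proof}

We can now compare our atlas with that of \cite[\S 7]{KaNe19}. Let $z\mapsto D^z=(X,d^z)$ be a holomorphic family of Fredholm complexes. A local trivialization in the sense of Kaad and Nest consists of a finite dimensional space $C$, with zero differential and with bases $\omega_\pm$ of $C_\pm$, and a holomorphic family of odd maps $F^z:C\to X\op C$. One requires that $x+c\mapsto d^zx+F^zc$ makes $X\op C$ into an exact complex $D^z_F$. In the $\zz$-graded case $C$ is $\zz$-graded and $F^z$ has degree $-1$. The associated chart is
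\[
\Phi_F^z:=P(D_F^z,D^z\op C)\circ i_C:|D^z|\to|D_F^z|=\cc,
\]
where $i_C(s_+\ot s_-^*):=(s_+\we\omega_+)\ot(s_-\we\omega_-)^*$. The complexes here have index zero, so by Proposition \ref{p:cp} the map $P$ is exactly the one used in \cite{KaNe19}.

\begin{prop}\label{p:same}
Every chart $\Phi_F$ is a holomorphic trivialization of the bundle defined in Section \ref{s:triv}, and such charts exist near every point. The two holomorphic structures therefore coincide.
\end{prop}
\begin{proof}
If $(V,L)$ splits $D^z$, then $(V\op C,L)$ splits $D^z\op C$. In terms of words $i_C(s)=\ov{\omega_-}\,s\,\omega_+$, and so
\[
\psi_{D^z\op C}(i_Cs)=\ov{\omega_-}\;\psi_{D^z}(s)\,\omega_+ .
\]
Thus $i_C$ is constant in these trivializations. The differentials of $D_F^z$ and $D^z\op C$ differ by $F^z\circ\mathrm{pr}_C$, which is holomorphic in trace norm since $C$ is finite dimensional. Hence $P(D_F^z,D^z\op C)$ is holomorphic by Theorem \ref{t:anapert}. Finally, an exact complex has a splitting with $V=0$, and the trivialization given by such a splitting is the identification $|D_F^z|=\cc$. This proves the first claim.

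For existence, let $(V,L)$ split $D^z$ for $z$ near a given point. In the $\zz$-graded case take $V$ and $L$ to be $\zz$-graded, as Lemma \ref{l:split}(1) allows. Dropping $z$ from the notation, write
\[
dv=\partial v+\lambda v+d\kappa v\qquad(v\in V),
\]
where $\lambda,\kappa:V\to L$ are holomorphic in $z$. The $dL$-component of $d^2v=0$ gives $\lambda=-\kappa\partial$. So $f:=1-\kappa$ is a chain map $D_V\to D$. It is a quasi-isomorphism because $\pi f=1$. Its cone is therefore exact, and it has the form $D_F$ with $C=SV$.
\end{proof}

\section{Analyticity of the torsion isomorphisms}\label{s:anator}
\emph{In this section $\mathcal X$ is the set of triples $(D,E,A)$ with $D\in\mathcal C(X)$, $E\in\mathcal C(Y)$ and $A:D\to E$ a bounded chain map, equipped with the operator norm.}

The lines $|D|$, $|E|$ and $|C^A|$ form line bundles over $\mathcal X$, by pull back from $\mathcal C(X)$, $\mathcal C(Y)$ and $\mathcal C(Y\op SX)$. By Proposition \ref{p:same}, along each holomorphic family of bounded $\zz$-graded complexes these are the holomorphic line bundles of \cite{KaNe19}.

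\begin{thm}\label{t:main}
The map $(D,E,A)\mapsto T(A)$ is an analytic section of the line bundle over $\mathcal X$ with fibers $\Hom(|E|,|D|\ot|C^A|)$. In particular, for a holomorphic family of chain maps $A^z:D^z\to E^z$ of Fredholm complexes over an open subset of $\cc^k$, the maps $T(A^z)$ form an isomorphism of holomorphic line bundles.
\end{thm}
\begin{proof}
The open sets $\{(D,E,A)\mid D\in\mathcal U_{V,L},\ E\in\mathcal U_{W,M}\}$ cover $\mathcal X$. On such a set, Proposition \ref{p:key} shows that $C^A\in\mathcal U_{W\op SV,\,M\op SL}$ and that
\[
(\psi_D\ot\psi_{C^A})\circ T(A)\circ\psi_E^{-1}=\Theta_{V,W}.
\]
The right hand side does not depend on $(D,E,A)$.
\end{proof}

\begin{thebibliography}{KNW21}

\bibitem[Bar07]{Bar07}
\textsc{D.~Bar-Natan}, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications \textbf{16} (2007), 243--255.

\bibitem[CaPi99]{CaPi99}
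\textsc{R.~Carey} and \textsc{J.~Pincus}, \emph{Perturbation vectors}, Integral Equations Operator Theory \textbf{35} (1999), 271--365.

\bibitem[Del87]{Del87}
\textsc{P.~Deligne}, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. \textbf{67}, Amer. Math. Soc., 1987, 93--177.

\bibitem[FaTu00]{FaTu00}
\textsc{M.~Farber} and \textsc{V.~Turaev}, \emph{Poincar\'e--Reidemeister metric, Euler structures, and torsion}, J. Reine Angew. Math. \textbf{520} (2000), 195--225.

\bibitem[Fre87]{Fre87}
\textsc{D.~S. Freed}, \emph{On determinant line bundles}, Mathematical aspects of string theory, World Scientific, 1987, 189--238.

\bibitem[Hua10]{Hua10}
\textsc{R.-T. Huang}, \emph{Refined analytic torsion for twisted de Rham complexes}, arXiv:1001.0654.

\bibitem[KaNe14]{KaNe14}
\textsc{J.~Kaad} and \textsc{R.~Nest}, \emph{Tate tame symbol and the joint torsion of commuting operators}, arXiv:1408.3851.

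\bibitem[KaNe19]{KaNe19}
\textsc{J.~Kaad} and \textsc{R.~Nest}, \emph{Canonical holomorphic sections of determinant line bundles}, J. Reine Angew. Math. \textbf{746} (2019), 67--116; arXiv:1403.7937.

\bibitem[KNW21]{KNW21}
\textsc{J.~Kaad}, \textsc{R.~Nest} and \textsc{J.~Wolfson}, \emph{A higher Kac-Moody extension for two-dimensional gauge groups}, arXiv:2110.01649.

\bibitem[KnMu76]{KnMu76}
\textsc{F.~F. Knudsen} and \textsc{D.~Mumford}, \emph{The projectivity of the moduli space of stable curves. I. Preliminaries on ``det'' and ``Div''}, Math. Scand. \textbf{39} (1976), 19--55.

\bibitem[Mil66]{Mil66}
\textsc{J.~Milnor}, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966), 358--426.

\bibitem[Par26]{Par26}
\textsc{B.~Parker}, \emph{Orientations for skein-valued curve counting}, arXiv:2610.41233.

\bibitem[Qui85]{Qui85}
\textsc{D.~Quillen}, \emph{Determinants of Cauchy-Riemann operators on Riemann surfaces}, Funktsional. Anal. i Prilozhen. \textbf{19} (1985), no.~1, 37--41.

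\bibitem[Seg70]{Seg70}
\textsc{G.~Segal}, \emph{Fredholm complexes}, Quart. J. Math. Oxford (2) \textbf{21} (1970), 385--402.

\bibitem[Sim05]{Sim05}
\textsc{B.~Simon}, \emph{Trace ideals and their applications}, second ed., Math. Surveys Monogr. \textbf{120}, Amer. Math. Soc., 2005.

\bibitem[Zin16]{Zin16}
\textsc{A.~Zinger}, \emph{The determinant line bundle for Fredholm operators: construction, properties, and classification}, Math. Scand. \textbf{118} (2016), 203--268.

\end{thebibliography}

\end{document}
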